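\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\qq}{/\!\!/}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hker}{\mathrm{Hker}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\GG}{\mathsf{G}}

\begin{document}
\title[An elementary proof of the Hopf formulae]{An elementary proof of the Hopf formulae for cocommutative Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gran and Sciandra used the homology theory of semi-abelian categories to obtain a Hopf formula for the fundamental group of a cocommutative Hopf algebra, together with a five-term exact sequence for cleft extensions. We give short direct proofs of both results, over an arbitrary field. They rest only on Newman's correspondence and on the existence of free Hopf algebras. The Galois groupoid is computed by a change of variables in a convolution group, and the remaining steps follow from two identities for images and inverse images of Hopf subalgebras. We also show that the fundamental group need not be generated by the commutators it contains.
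\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to give an elementary proof of the main results of M.~Gran and A.~Sciandra \cite{GS} on the homology of cocommutative Hopf algebras over a field. Working with the class $\Ee$ of morphisms that split as coalgebra maps, they attach to each such Hopf algebra $B$ a fundamental group $\pi_1(B)$, in the sense of G.~Janelidze \cite{Jan}. They prove that
\[
\pi_1(B)\;\cong\;\Hker(f)\cap[A,A]\;\cong\;
\frac{\Hker(p)\cap[P,P]}{(\Hker(p)\cap[P,P])[\Hker(p),P]^+}
\]
for every weak $\Ee$-universal normal extension $f\colon A\to B$ and every $\Ee$-projective presentation $p\colon P\to B$, and they deduce an analogue of the exact sequence of Stallings and Stammbach \cite{Stallings,Stammbach}.

Their proof starts from the theorem that cocommutative Hopf algebras form a semi-abelian category \cite{GSV}. It then draws on the description of central extensions in such categories \cite{BG}, on the general computation of Galois groups in \cite{Jan}, on the theory of Baer invariants \cite{EVdL,EG}, and on the non-abelian double quotient theorem and Snake Lemma. The recent extension to Hopf braces \cite{BGS} also goes through semi-abelian categories. Here two observations take the place of these tools.

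The first is that the kernel pair of a surjection $A\to B$ with central Hopf kernel $K$ is simply $A\ot K$. Its abelianisation is then $\ab(A)\ot K$, and the first isomorphism above can be read off (Proposition \ref{prop:galois}).

The second is that the rest of the argument only requires one to know what happens to a Hopf subalgebra when it is moved back and forth along a surjection (Lemma \ref{lem:corr}). The Hopf formula amounts to computing one inverse image (Theorem \ref{thm:hopf}), and the five-term sequence to one such computation at each of its three inner terms (Theorem \ref{thm:five}).

Apart from basic facts on Hopf algebras, we quote two classical theorems, both of which are also used in \cite{GS}: the correspondence of K.~Newman \cite{Ne} and the construction of free Hopf algebras by M.~Takeuchi \cite{Ta}. Everything concerning commutators, normal extensions and homology is proved below.

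The individual ideas have a history. The splitting of the kernel pair of a central extension is well known (see \cite{BG}), and the shape of the formula for the Galois group is due to Janelidze \cite{Jan}. H.~Yanagihara \cite{Ya} derived isomorphism theorems from Newman's correspondence, and our proof of Lemma \ref{lem:corr} is a variant of that of \cite[Proposition 2.8]{GSV}. Lemma \ref{lem:schur} is an old argument of group theory going back to Schur. Obtaining the five-term sequence from a single presentation is also classical for groups (see the exercises of \cite[Section II.5]{Brown}). Our contribution is to show that these few ingredients suffice.

We keep the definitions and hypotheses of \cite{GS}, whose numbering we quote from the version of September 2025. We prove its Theorem 6.2, Propositions 6.3 and 6.5, and Theorem 6.7, with one necessary exception. Theorem 6.2 also displays a set of commutators that is said to generate $\Hker(f)\cap[A,A]$. This additional clause is false in general (Remark \ref{rmk:generators}), and the other statements do not depend on it. The classification of normal extensions by discrete fibrations in \cite{GS} is a separate result, which we neither use nor discuss.

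\medskip
\noindent\textit{Notations and conventions}. All coalgebras and Hopf algebras are cocommutative and defined over a field $\Bbbk$, on which no assumption is made. A \emph{morphism} is a map of Hopf algebras. We write $\Delta(a)=a_1\ot a_2$, $S$ for the antipode, and $X^+=X\cap\ker\varepsilon$, where $\ker$ is the linear kernel. The Hopf subalgebra generated by two Hopf subalgebras $X$ and $Y$ is $X\vee Y$. A morphism $g$ \emph{kills} $X$ if $g(X)=\Bbbk$. In exact sequences $\mathbf 0$ stands for the Hopf algebra $\Bbbk$.

\section{Preliminaries}

This section fixes the language and states the two quoted theorems. The basic facts on products, kernels and quotients can be found in \cite[Section 2]{GSV}.

\medskip
\noindent\textbf{Points}. Hopf algebras are the group objects in the category of coalgebras, whose product is $\ot$. Thus, for a Hopf algebra $A$ and a coalgebra $C$, the coalgebra maps $C\to A$ form a group $A(C)$, with
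\[
(xy)(c)=x(c_1)y(c_2),\qquad x^{-1}=S\circ x .
\]
We call these maps \emph{points} of $A$. Points occurring in one formula have the same domain, and $g(x)$ means $g\circ x$. By the Yoneda lemma, a morphism $A\to B$ is the same as a family of homomorphisms $A(C)\to B(C)$ natural in $C$. On points, tensor products and pullbacks of Hopf algebras become products and pullbacks of groups. Two Hopf subalgebras $X,Y\subseteq A$ commute elementwise if and only if their points commute, as one sees from the two projections of $X\ot Y$.

\medskip
\noindent\textbf{Images and inverse images}. For a morphism $g\colon A\to B$ and a Hopf subalgebra $Y\subseteq B$, let $g^*(Y)$ be the sum of all subcoalgebras of $A$ that $g$ maps into $Y$. This family contains $\Bbbk$ and is stable under products and $S$, so $g^*(Y)$ is the largest Hopf subalgebra mapped into $Y$. It follows that $g^*$ preserves intersections, that $(hg)^*=g^*h^*$, and that $(g|_X)^*(Y)=X\cap g^*(Y)$. The \emph{Hopf kernel} of $g$ is
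\[
\Hker(g)=g^*(\Bbbk)=\{a\in A\mid a_1\ot g(a_2)=a\ot 1\}.
\]
A sequence of morphisms is \emph{exact} if the image of each is the Hopf kernel of the next.

A Hopf subalgebra $N\subseteq A$ is \emph{normal} if $a_1nS(a_2)\in N$ for all $a\in A$ and $n\in N$; Hopf kernels are normal. In this case $AN^+$ is a Hopf ideal, and we put $A\qq N=A/AN^+$. A morphism factors through $A\qq N$ exactly when it kills $N$.

\begin{theorem}[Newman {\cite[Theorem 4.1]{Ne}}]\label{thm:newman}
The map $X\mapsto AX^+$ is a bijection from the Hopf subalgebras of $A$ to the left ideals of $A$ that are two-sided coideals. Its inverse sends $I$ to $\{a\in A\mid a_1\ot\overline{a_2}=a\ot\overline{1}\text{ in }A\ot A/I\}$.
\end{theorem}

Both maps visibly preserve inclusions. We use the theorem only through the next lemma.

\begin{lemma}\label{lem:corr}
1) A normal Hopf subalgebra $N\subseteq A$ is the Hopf kernel of $A\to A\qq N$.

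2) Let $g\colon A\to B$ be a surjective morphism with Hopf kernel $N$. For all Hopf subalgebras $X\subseteq A$ and $Y\subseteq B$ one has
\begin{equation}\label{eq:rules}
g(g^*(Y))=Y,\qquad g^*(g(X))=N\vee X,
\end{equation}
and $g$ induces an isomorphism $g^*(Y)\qq N\cong Y$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:newman} gives 1), as well as $\ker g=AN^+$. Taking images under $g$ is therefore a bijection from the left ideal coideals of $A$ containing $AN^+$ to the left ideal coideals of $B$, and it sends $AX^+$ to $Bg(X)^+$. By Theorem \ref{thm:newman} again, $X\mapsto g(X)$ is a bijection from the Hopf subalgebras of $A$ containing $N$ to the Hopf subalgebras of $B$.

Its surjectivity gives the first identity, because $Y=g(X)$ implies $X\subseteq g^*(Y)$. Its injectivity gives the second, because both sides contain $N$ and have image $g(X)$. Finally, $g^*(Y)\to Y$ is surjective with Hopf kernel $N$, so its linear kernel is $g^*(Y)N^+$.
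\end{proof}

\noindent\textbf{Commutators}. For $N$ normal in $A$, let $[N,A]$ be the subalgebra generated by the elements $n_1a_1S(n_2)S(a_2)$ with $n\in N$ and $a\in A$, as in \cite[Section 4]{GSV}. Equivalently, it is generated by the images of the points $[x,y]=xyx^{-1}y^{-1}$, with $x$ a point of $N$ and $y$ a point of $A$. These images are subcoalgebras of $N$. The group identities
\[
[x,y]^{-1}=[yxy^{-1},y^{-1}],\qquad z[x,y]z^{-1}=[zxz^{-1},zyz^{-1}]
\]
show that their sum is stable under $S$ and under the adjoint action. Since $A$ is a module algebra for this action, $[N,A]$ is a normal Hopf subalgebra of $A$. It is contained in $N\cap[A,A]$.

For any morphism $g$ with domain $A$, comparing generators gives
\[
g([N,A])=[g(N),g(A)].
\]
Hence $g$ kills $[N,A]$ if and only if $g(N)$ commutes with $g(A)$. In particular $\eta_A\colon A\to\ab(A)=A\qq[A,A]$ is the universal morphism to a commutative Hopf algebra. Its Hopf kernel is $[A,A]$, by Lemma \ref{lem:corr}.

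\medskip
\noindent\textbf{Cleft extensions and presentations}. Following \cite{GS}, we write $\Ee$ for the class of morphisms having a coalgebra section, and call them \emph{cleft extensions}. A Hopf algebra $P$ is \emph{$\Ee$-projective} if every morphism $P\to B$ lifts along every $A\to B$ in $\Ee$. An \emph{$\Ee$-projective presentation} of $B$, or just a \emph{presentation}, is a morphism $P\to B$ in $\Ee$ with $\Ee$-projective domain.

\begin{theorem}[Takeuchi \cite{Ta}]
For every coalgebra $C$ there are a Hopf algebra $F(C)$ and a coalgebra map $\iota\colon C\to F(C)$ such that, for every Hopf algebra $A$, the map $g\mapsto g\circ\iota$ is a bijection from the morphisms $F(C)\to A$ to $A(C)$.
\end{theorem}

Takeuchi's $F(C)$ is indeed cocommutative when $C$ is, being generated by the subcoalgebras $S^n\iota(C)$. A cleft extension is surjective on points, so $F(C)$ is $\Ee$-projective. The morphism $F(B)\to B$ corresponding to $\Id_B$ has the section $\iota$. Thus every Hopf algebra has a presentation.

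\section{Normal extensions and their Galois groups}

From categorical Galois theory \cite{JK,Jan} we need only the following definitions.

\begin{definition}
Let $f\colon A\to B$ be a surjective morphism, and let $\Eq(f)=A\times_BA$ be its kernel pair, with projections $d,c\colon\Eq(f)\to A$.
\begin{itemize}
\item[1)] $f$ is a \emph{trivial extension} if $\langle f,\eta_A\rangle\colon A\to B\times_{\ab(B)}\ab(A)$ is an isomorphism.
\item[2)] $f$ is a \emph{normal extension} if $d$ is a trivial extension.
\item[3)] The \emph{Galois group} of a normal extension $f$ is
\[
\GG(f)=\Hker(\ab(d))\cap\Hker(\ab(c))\subseteq\ab(\Eq(f)),
\]
that is, the object of automorphisms of $\mathbf 0$ in the Galois groupoid $\ab(\Eq(f))\rightrightarrows\ab(A)$.
\end{itemize}
\end{definition}

One change of variables both recognises the normal extensions and computes their Galois groups.

\begin{proposition}\label{prop:galois}
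A surjective morphism $f\colon A\to B$ is a normal extension if and only if $K=\Hker(f)$ is central in $A$. In that case
\[
\GG(f)\cong K\cap[A,A].
\]
\end{proposition}

\begin{proof}
The points of $\Eq(f)$ are the pairs $(x,y)$ of points of $A$ with $f(x)=f(y)$. Let $x$ be a point of $A$ and $k$ a point of $K$. The commutator of $(1,k)$ and $(x,x)$ is $(1,[k,x])$, and both $d$ and $\eta_{\Eq(f)}$ send it to $1$. If $f$ is normal, a point of $\Eq(f)$ is determined by these two images, so $[k,x]=1$. Thus $K$ is central.

Conversely, let $K$ be central. Then $(x,k)\mapsto(x,xk)$ is a natural isomorphism of groups of points, so
\[
\Eq(f)\cong A\ot K,\qquad d(x,k)=x,\qquad c(x,k)=xk.
\]
As $K$ is commutative, $[A\ot K,A\ot K]=[A,A]\ot\Bbbk$, and therefore
\[
\ab(\Eq(f))\cong\ab(A)\ot K,\qquad \ab(d)(z,k)=z,\qquad \ab(c)(z,k)=z\,\eta_A(k).
\]
The projection $A\ot K\to A$ is the pullback of the projection $\ab(A)\ot K\to\ab(A)$ along $\eta_A$, so $f$ is normal. The points of $\GG(f)$ are the pairs $(1,k)$ with $\eta_A(k)=1$. Hence $\GG(f)\cong K\cap\Hker(\eta_A)=K\cap[A,A]$.
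\end{proof}

All the statements about independence of choices will come from the following remark.

\begin{lemma}\label{lem:schur}
Let $f\colon A\to B$ be a normal extension. Two morphisms $g,h\colon D\to A$ with $fg=fh$ agree on $[D,D]$.
\end{lemma}

\begin{proof}
For points $x,y$ of $D$ we have $g(x)=h(x)k$ and $g(y)=h(y)l$, where $k$ and $l$ are points of $\Hker(f)$. These are central, so $g([x,y])=h([x,y])$. The images of the points $[x,y]$ generate $[D,D]$.
\end{proof}

\section{Hopf formulae for the fundamental group}

We can now define the fundamental group and compute it.

\begin{definition}
A normal extension $f\colon A\to B$ in $\Ee$ is \emph{weak $\Ee$-universal} if it factors through every normal extension of $B$ in $\Ee$. The \emph{fundamental group} of $B$ is $\pi_1(B)=\GG(f)$, for such an $f$.
\end{definition}

\begin{theorem}\label{thm:hopf}
Every cocommutative Hopf algebra $B$ has a weak $\Ee$-universal normal extension, and $\pi_1(B)$ is independent of its choice up to isomorphism. For every such extension $f\colon A\to B$ and every $\Ee$-projective presentation $p\colon P\to B$, with $R=\Hker(p)$, one has
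\[
\pi_1(B)\;\cong\;\Hker(f)\cap[A,A]\;\cong\;(R\cap[P,P])\qq[R,P].
\]
\end{theorem}

\begin{proof}
Let $f\colon A\to B$ and $f'\colon A'\to B$ be weak $\Ee$-universal normal extensions. There are morphisms $A\rightleftarrows A'$ over $B$, and they restrict to morphisms
\[
\Hker(f)\cap[A,A]\rightleftarrows\Hker(f')\cap[A',A'].
\]
These are mutually inverse, by Lemma \ref{lem:schur} applied to each composite and the identity. By Proposition \ref{prop:galois}, it remains to construct from $p$ one weak $\Ee$-universal normal extension for which the second isomorphism holds.

Let $q\colon P\to A=P\qq[R,P]$ be the quotient, write $p=fq$, and put $K=\Hker(f)$. If $s$ is a coalgebra section of $p$, then $qs$ is one of $f$, so $f\in\Ee$. We have $q^*(K)=R$, whence $K=q(R)$ by \eqref{eq:rules}. Since $q$ kills $[R,P]$, it follows that $K$ is central and $f$ is normal. Given a normal extension $g\colon D\to B$ in $\Ee$, choose $h\colon P\to D$ with $gh=p$. Then $h(R)\subseteq\Hker(g)$ is central, so $h$ kills $[R,P]$ and induces a morphism $A\to D$ over $B$. Thus $f$ is weak $\Ee$-universal.

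Finally, $[A,A]=q([P,P])$, so \eqref{eq:rules} gives $q^*([A,A])=[R,P]\vee[P,P]=[P,P]$. Hence
\[
q^*(K\cap[A,A])=R\cap[P,P],
\]
and by Lemma \ref{lem:corr} the morphism $q$ induces $(R\cap[P,P])\qq[R,P]\cong K\cap[A,A]$.
\end{proof}

\subsection{The five-term exact sequence}
Put $\HH_1(B)=\ab(B)$ and, for a presentation $p\colon P\to B$ with Hopf kernel $R$,
\[
\HH_2(B)=(R\cap[P,P])\qq[R,P].
\]
Let $\varphi\colon B\to B'$ be a morphism and $p'\colon P'\to B'$ a presentation with Hopf kernel $R'$. By projectivity $\varphi$ has a \emph{lift}, that is, a morphism $g\colon P\to P'$ with $p'g=\varphi p$. It maps $R$, $[P,P]$ and $[R,P]$ into $R'$, $[P',P']$ and $[R',P']$, and so induces $\HH_2(\varphi)\colon\HH_2(B)\to\HH_2(B')$. The next statement says that the Hopf formula is a Baer invariant.

\begin{proposition}
The morphism $\HH_2(\varphi)$ does not depend on the lift. Consequently $\HH_2$ is a functor, independent of the presentations up to canonical isomorphism.
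\end{proposition}

\begin{proof}
Factor $p'=f'q'$ as in the proof of Theorem \ref{thm:hopf}, so that $f'$ is normal and $q'$ induces an injective map on $\HH_2(B')$. If $g$ and $h$ are lifts, then $q'g$ and $q'h$ agree on $[P,P]$ by Lemma \ref{lem:schur}. This proves the first claim. The second follows because identities lift identities and composites lift composites.
\end{proof}

\begin{theorem}\label{thm:five}
Every cleft extension $f\colon A\to B$, with $N=\Hker(f)$, gives an exact sequence
\[
\HH_2(A)\xrightarrow{\HH_2(f)}\HH_2(B)\xrightarrow{\ \delta\ }N\qq[N,A]
\xrightarrow{\ j\ }\HH_1(A)\xrightarrow{\HH_1(f)}\HH_1(B)\longrightarrow\mathbf 0,
\]
which is natural in $f$.
\end{theorem}

\begin{proof}
Choose a presentation $p\colon P\to A$. Coalgebra sections compose, so $fp$ is a presentation of $B$. Put $R=\Hker(p)$ and $T=\Hker(fp)=p^*(N)$. Then $p(T)=N$ by \eqref{eq:rules}, and so $p([T,P])=[N,A]$. The sequence is
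\begin{multline*}
(R\cap[P,P])\qq[R,P]\longrightarrow(T\cap[P,P])\qq[T,P]\xrightarrow{\ \delta\ }N\qq[N,A]\\
\xrightarrow{\ j\ }A\qq[A,A]\longrightarrow B\qq[B,B],
\end{multline*}
with arrows induced by $\Id_P$, $p$, $\Id_A$ and $f$. The last one is surjective because $f$ is.

If $q$ is surjective, \eqref{eq:rules} gives $\Hker(h)=q(\Hker(hq))$ for every morphism $h$ out of its codomain. So each Hopf kernel can be computed in the numerator and then mapped to the quotient. Let $p_0\colon[P,P]\to[A,A]$ be the restriction of $p$; it is surjective, with Hopf kernel $R\cap[P,P]$. We apply Lemma \ref{lem:corr} at each inner term.

1) Since $p^*([N,A])\subseteq T$, the Hopf kernel of $\delta$ is the image in $\HH_2(B)$ of
\[
T\cap[P,P]\cap p^*([N,A])=p_0^*\big(p_0([T,P])\big)=(R\cap[P,P])\vee[T,P].
\]
It therefore equals the image of $\HH_2(f)$.

2) The Hopf kernel of $j$ is the image in $N\qq[N,A]$ of
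\[
N\cap[A,A]=p_0\big(p_0^*(N\cap[A,A])\big)=p(T\cap[P,P]).
\]
It therefore equals the image of $\delta$.

3) The Hopf kernel of $\HH_1(f)$ is the image in $\HH_1(A)$ of
\[
f^*([B,B])=f^*\big(f([A,A])\big)=N\vee[A,A].
\]
It therefore equals the image of $j$.

For naturality, let $f'\colon A'\to B'$ be in $\Ee$, let $p'\colon P'\to A'$ be a presentation, and let $\alpha\colon A\to A'$ and $\beta\colon B\to B'$ satisfy $f'\alpha=\beta f$. A lift $g\colon P\to P'$ of $\alpha$ is also a lift of $\beta$. The five maps between the two sequences are thus induced by $g,g,\alpha,\alpha,\beta$, and the squares commute because $p'g=\alpha p$ and $f'\alpha=\beta f$. Taking identities for $\alpha$ and $\beta$ shows that $\delta$ does not depend on $p$.
\end{proof}

We end with the clause of \cite[Theorem 6.2]{GS} that was set aside in the introduction.

\begin{remark}\label{rmk:generators}
In terms of elements, Theorem \ref{thm:hopf} says that
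\[
\pi_1(B)\cong\{u\in[A,A]\mid u_1\ot f(u_2)=u\ot1\}.
\]
The clause in question asserts that this algebra is generated by certain elements of the form $a_1b_1S(a_2)S(b_2)$. For groups, the failure of such a statement is measured by the Bogomolov multiplier (see \cite{Moravec}). This suggests the following counterexample, valid over any field.

Let $L$ be the free group on $t_1,\dots,t_4$, and let $M$ be the normal closure of $w=[t_1,t_2][t_3,t_4]$. The group algebra $\Bbbk L$ is the free Hopf algebra on four group-like elements, and a set-theoretic section shows that $\Bbbk L\to B=\Bbbk(L/M)$ is a presentation. The proof of Theorem \ref{thm:hopf} turns it into the weak $\Ee$-universal normal extension $f\colon\Bbbk G\to B$, where $G=L/[M,L]$. The subgroup $Z=M/[M,L]$ is generated by the class of $w$ and lies in $[G,G]$, so
\[
\Hker(f)\cap[\Bbbk G,\Bbbk G]=\Bbbk Z.
\]
As $M\subseteq[L,L]$, there is a homomorphism
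\[
[G,G]\longrightarrow[L,L]/[[L,L],L]\cong\Lambda^2\mathbb Z^4.
\]
It sends each commutator to a bivector $v\wedge v'$, whose exterior square is zero. It sends $w^n$ to $n(e_1\wedge e_2+e_3\wedge e_4)$, whose exterior square is $2n^2\,e_1\wedge e_2\wedge e_3\wedge e_4$. So $Z$ is infinite cyclic and contains no commutator of $G$ other than $1$.

For $a,b\in\Bbbk G$, the element $a_1b_1S(a_2)S(b_2)$ is a linear combination of commutators of $G$. If it lies in $\Bbbk Z$, it is therefore a scalar. Hence no set of such elements generates $\pi_1(B)\cong\Bbbk[w,w^{-1}]$.
\end{remark}

\end{document}
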